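\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\soc}{\mathsf{soc}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\md}{\mathsf{mod}\,}
\newcommand{\stt}{\mathsf{s\tau\text{-}tilt}\,}

\begin{document}

\title{\textbf{Gabriel's theorem for bricks in category $\cO$\\ and over $q$-Schur algebras}}
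\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modulo one central element, every block of category $\cO$, parabolic and singular blocks included, is a quotient of the preprojective algebra of its Ext-graph. Hence its bricks have roots as dimension vectors, and it is $\tau$-tilting finite, tame for bricks, or strictly wild according as the graph is Dynkin, Euclidean, or neither. The finiteness criterion also holds for affine Lie algebras, complex $q$-Schur algebras and cyclotomic rational Cherednik algebras. We also disprove a conjecture of Wang on Cartan matrices.
\end{abstract}

\section{Introduction}
Algebras in this paper are basic and finite-dimensional over an algebraically closed field $\F$, apart from the preprojective algebras and deformations introduced below. Modules are finite-dimensional right modules, and paths are composed from left to right.

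Support $\tau$-tilting modules were defined by Adachi, Iyama and Reiten \cite{AIR}. An algebra having only finitely many basic ones is \emph{$\tau$-tilting finite}. By \cite{DIJ}, this is the same as having finitely many \emph{bricks}, that is, modules whose endomorphism ring is $\F$. For algebras from Lie theory, the property has been studied one family at a time: Schur algebras in \cite{W,AW}, and Hecke algebras of types $A$ and $B$ in \cite{ALS,ALSW}. Infiniteness is usually proved by locating a Euclidean subquiver. Finiteness is harder. The wild finite examples in \cite{W,AW} were obtained by writing down the relations and then analysing mutations.

Two suggestions of Wang \cite{W} point to a uniform answer. First, in the cases that he decided, a Schur algebra is $\tau$-tilting infinite exactly when its quiver contains a doubled graph $\widetilde A_3$, $\widetilde D_4$ or $\widetilde D_5$. Second, he proposed to prove finiteness by comparison with a preprojective algebra, and he formulated a conjecture on Cartan matrices for that purpose. We show that, in characteristic zero, there is a structural reason for both suggestions, and that it works in every Lie type.

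The quivers we consider have no loops and have equally many arrows $i\to j$ and $j\to i$. The \emph{graph} $\Gamma=\Gamma_A$ of such an algebra $A$ has $\dim\Ext^1(S_i,S_j)$ edges between $i$ and $j$. In category $\cO$ it is bipartite, and its edge multiplicities are the Kazhdan--Lusztig coefficients $\mu(x,y)$. We write $\Pi(\Gamma)$ for the preprojective algebra and $\vec\Gamma$ for an orientation of a bipartite graph in which every vertex is a sink or a source. A graph is \emph{Dynkin} if all its components are of type $A$, $D$ or $E$.

\begin{theorem}\label{main-O}
Let $A$ be the algebra of a block of category $\cO$ for a complex semisimple Lie algebra, or of any Serre subcategory of such a block. This includes all blocks of parabolic category $\cO$, regular or singular. There are a central element $z\in\rad^2A$ and surjective homomorphisms
\[
\Pi(\Gamma)\longrightarrow A/\langle z\rangle\longrightarrow\C\vec\Gamma .
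\]
The dimension vector of every brick is a positive root of $\Gamma$. Moreover, if $\Gamma$ is connected, then the following hold.
\begin{description}
\item[(1)] If $\Gamma$ is Dynkin, $A$ is $\tau$-tilting finite.
\item[(2)] If $\Gamma$ is Euclidean, $A$ is $\tau$-tilting infinite, and the bricks of any dimension vector depend on at most one parameter.
\item[(3)] In all other cases, $A$ is strictly wild.
\end{description}
\end{theorem}

Thus the bricks follow the same trichotomy as the representations of a quiver without relations. The indecomposable modules do not: their representation type was studied in \cite{FNP,BKM,BN}, and (1) contains wild blocks of arbitrarily large rank.

\begin{theorem}\label{main-affine}
Let $A$ be the algebra of a finite truncation of an integral block of parabolic category $\cO$ for an untwisted affine Lie algebra at negative level. Then $A$ is $\tau$-tilting finite if and only if $\Gamma$ is Dynkin. If $\Gamma$ is a tree, all the conclusions of Theorem \ref{main-O} hold.
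\end{theorem}

Through the equivalences of \cite{KL,RSVV}, Theorem \ref{main-affine} applies to $q$-Schur algebras over $\C$, to simply-laced generalized $q$-Schur algebras in the range of \cite{KL}, and to category $\cO$ of cyclotomic rational Cherednik algebras; see Corollary \ref{cor-schur}. It is deduced from Theorem \ref{criterion}, a criterion for graded quasi-hereditary algebras over a field of any characteristic.

Following \cite{W}, let $a_s(A)$ be the number of basic support $\tau$-tilting $A$-modules with $s$ indecomposable summands.

\begin{corollary}\label{cor-count}
Let $A$ be as in Theorem \ref{main-O} or Theorem \ref{main-affine}.
\begin{description}
\item[(1)] If $\Gamma$ is Dynkin with Weyl group $W_\Gamma$, then $\stt A$ is a lattice quotient of the weak order on $W_\Gamma$, and $a_s(\C\vec\Gamma)\leqslant a_s(A)\leqslant a_s(\Pi(\Gamma))$ for all $s$. In particular, $\#\stt A\leqslant |W_\Gamma|$.
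\item[(2)] Otherwise, $A$ has infinitely many bricks of one dimension.
\end{description}
\end{corollary}

Part (1) is the comparison that Wang was looking for. His conjecture on Cartan matrices is nevertheless false, as we show in Proposition \ref{counter}. Part (2) is the second brick-Brauer--Thrall conjecture for these algebras; see \cite{MP} for its status in general. We do not settle that conjecture, and our criterion does not extend to all Schur algebras in positive characteristic. These limits are discussed in Subsection \ref{remaining}.

The element $z$ is a Casimir operator or, on the geometric side, the class of an ample line bundle. The main point is that, at each vertex, $z$ is a \emph{nondegenerate} combination of the $2$-cycles through the higher neighbours. For category $\cO$, we obtain this from Gabber's theorem on nearby cycles, which is also the main tool in the proof of the Jantzen conjecture by Beilinson and Bernstein \cite{BB}. Closely related ideas are the factorization of the Lefschetz operator through Rouquier complexes in \cite{EW}, and the correspondence between central elements and deformations of the Koszul dual in \cite{BLPPW}. Quivers and relations for $\cO$ were studied in \cite{St,Vy}. We have not found the surjection from $\Pi(\Gamma)$ in the literature.

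Section \ref{sec2} collects the background and treats the infinite case. Section \ref{sec3} derives the preprojective relations from a Casimir element. Section \ref{sec4} constructs such elements and proves the results above.

\section{Preliminaries}\label{sec2}

\subsection{$\tau$-tilting theory}
A module $M$ is \emph{support $\tau$-tilting} if $\Hom_A(M,\tau M)=0$ and the number of its non-isomorphic indecomposable summands equals the number of its non-isomorphic composition factors. We denote the poset of basic such modules by $\stt A$. If $A$ is $\tau$-tilting finite, then $M\mapsto\mathsf{Fac}\,M$ identifies $\stt A$ with the lattice of all torsion classes \cite{AIR,DIJ}. In that case, $a_s(A)$ counts the torsion classes in which exactly $s$ simple modules occur as composition factors.

\begin{proposition}\label{reduction}
Let $A$ be an algebra.
\begin{description}
\item[(1)] {\rm(\cite{DIJ,DIRRT})} If $A$ is $\tau$-tilting finite, so are $eAe$ and $A/I$ for every idempotent $e$ and every ideal $I$. The map $\mathcal T\mapsto\mathcal T\cap\md(A/I)$ is a surjective lattice homomorphism on torsion classes.
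\item[(2)] {\rm(\cite[Theorem 1]{EJR})} If $z\in\rad A$ is central, then $M\mapsto M/Mz$ is a poset isomorphism from $\stt A$ to $\stt(A/\langle z\rangle)$.
\end{description}
\end{proposition}

We call $A$ \emph{strictly wild} if the finite-dimensional $\F\langle x,y\rangle$-modules embed into $\md A$ by a fully faithful exact functor. The bricks of dimension vector $d$ form an open subset $\mathcal B_d$ of the module variety, and their orbits have dimension $\sum d_i^2-1$. Their \emph{number of parameters} is $\dim\mathcal B_d-(\sum d_i^2-1)$.

\subsection{Preprojective algebras}
Let $\Gamma$ be a finite graph without loops, with quadratic form
\[
q(d)=\sum_i d_i^2-\sum_{\text{edges } i-j}d_id_j .
\]
Orient its edges, and add a reverse arrow $\alpha^*$ for every arrow $\alpha$. The algebra $\Pi(\Gamma)$ is the path algebra of this doubled quiver modulo $\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha)$. It does not depend on the orientation. We use two known facts.
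\begin{itemize}
\item If $\Gamma$ is Dynkin, then $\stt\Pi(\Gamma)$ is isomorphic to the weak order on $W_\Gamma$ \cite{Mi}.
\item Over $\C$, the variety of nilpotent $\Pi(\Gamma)$-modules of dimension vector $d$ has dimension $\sum d_i^2-q(d)$ \cite[Theorem 12.3]{Lu}.
\end{itemize}
The next lemma is also known; see \cite{IRRT} for the Dynkin case. We recall its short proof.

\begin{lemma}\label{roots}
The dimension vector of a nilpotent brick over $\Pi(\Gamma)$ is a positive root of $\Gamma$.
\end{lemma}
\begin{proof}
Let $X$ be a non-simple brick of dimension vector $d$. For each $i$, one of $\Hom(X,S_i)$ and $\Hom(S_i,X)$ vanishes, since otherwise a nonzero endomorphism of $X$ factors through $S_i$. The reflection functors give an equivalence between the two subcategories defined by these vanishing conditions, and they act by the reflection $s_i$ on dimension vectors \cite[Section 2]{BK}. So $s_id$ is again the dimension vector of a brick.

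We repeat this as long as some reflection lowers the total dimension. The process ends at a simple root, or at a vector with connected support that no reflection lowers. Such a vector is an imaginary root \cite[Chapter 5]{Kac}.
\end{proof}

\begin{proposition}\label{sandwich}
Let $A$ have bipartite graph $\Gamma$, and let $z\in\rad^2A$ be central. Suppose there is a surjection $\Pi(\Gamma)\to A/\langle z\rangle$ which respects the vertices and maps the arrows into the radical. Then $\F\vec\Gamma$ is a quotient of $A/\langle z\rangle$, and every brick has a positive root as its dimension vector. If $\Gamma$ is Dynkin, then $A$ is $\tau$-tilting finite and Corollary \ref{cor-count}(1) holds over $\F$. If $\F=\C$ and $\Gamma$ is connected, then (2) and (3) of Theorem \ref{main-O} hold.
\end{proposition}
\begin{proof}
The quiver $\vec\Gamma$ has no path of length two, so $\F\vec\Gamma$ is a quotient of $A/\rad^2A$. The element $z$ acts on any module as a nilpotent endomorphism, so it kills every brick. Hence the bricks of $A$ are nilpotent bricks of $\Pi(\Gamma)$, and Lemma \ref{roots} applies.

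Let $\Gamma$ be Dynkin. Finiteness and the lattice statement follow from \cite{Mi} and Proposition \ref{reduction}. By Nakayama's lemma, $M$ and $M/Mz$ have the same set of composition factors, so $a_s(A)=a_s(A/\langle z\rangle)$. For a surjection $B\to B'$, sending a torsion class of $\md B'$ to the torsion class of $\md B$ that it generates is injective and preserves the set of composition factors. This gives both inequalities for $a_s$.

Over $\C$, the bricks of dimension vector $d$ depend on at most $1-q(d)$ parameters, by Lusztig's dimension formula. If $\Gamma$ is Euclidean, this bound is at most one, and $\C\vec\Gamma$ has a one-parameter family of bricks. If $\Gamma$ is connected and neither Dynkin nor Euclidean, then $\C\vec\Gamma$ is strictly wild, and hence so is $A$.
\end{proof}

\subsection{Quasi-hereditary algebras}
We consider the following conditions on an algebra $A$.
\begin{description}
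\item[(H1)] $A=\bigoplus_{n\geqslant0}A_n$ is graded, $A_0=\bigoplus_{\lambda\in\Lambda}\F e_\lambda$, and $A$ is generated by $A_0$ and $A_1$.
\item[(H2)] $A$ is quasi-hereditary with weight set $\Lambda$, and $\md A$ has a duality fixing the simple modules $L(\lambda)$.
\item[(H3)] For every $\mu$, the kernel $U(\mu)$ of the map from $e_\mu A$ onto the standard module $\Delta(\mu)$ is generated in degree one.
\end{description}
All three hold for a standard Koszul algebra with duality, in the sense of \cite{ADL}.

We always order $\Lambda$ by the relation generated by $\mu\leqslant\lambda$ whenever $[\Delta(\lambda):L(\mu)]\neq0$. Under (H1) and (H2), adjacent vertices of $\Gamma$ are distinct and comparable, and $\dim e_\mu A_1e_\lambda=\dim e_\lambda A_1e_\mu$ is the number of edges between them. Furthermore,
\[
U(\mu)=\sum_{\lambda\not\leqslant\mu}e_\mu Ae_\lambda A,\qquad
U(\mu)_1=\bigoplus_{\lambda>\mu}e_\mu A_1e_\lambda,\qquad
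\Delta(\mu)e_\mu=\F .
\]
The last equality shows that $e_\mu A_2e_\mu\subseteq U(\mu)$. Comparing degrees, we obtain
\begin{equation}\label{loops}
e_\mu A_2e_\mu=\sum_{\lambda>\mu}e_\mu A_1e_\lambda A_1e_\mu .
\end{equation}

\begin{lemma}\label{covers}
Assume {\rm(H1)--(H3)}. If $\lambda$ covers $\mu$, then
\[
\Delta(\lambda)e_\mu=\Delta(\lambda)_1e_\mu\simeq e_\lambda A_1e_\mu\neq0 .
\]
In particular, every covering pair is joined by an edge of $\Gamma$.
\end{lemma}
\begin{proof}
By the definition of the order, $\Delta(\lambda)e_\mu\neq0$. Let $\nabla(\lambda)$ be the dual of $\Delta(\lambda)$, and let $f:e_\mu A\to\nabla(\lambda)$ be nonzero. Since $\Hom(\Delta(\mu),\nabla(\lambda))=0$, the map $f$ is nonzero on $U(\mu)$. By (H3), it is nonzero on $e_\mu A_1e_\nu$ for some $\nu>\mu$. Then $\nabla(\lambda)e_\nu\neq0$, so $\mu<\nu\leqslant\lambda$ and $\nu=\lambda$.

Thus restriction embeds $\nabla(\lambda)e_\mu$ into $\Hom_\F(e_\mu A_1e_\lambda,\nabla(\lambda)e_\lambda)$. Therefore
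\[
\dim\Delta(\lambda)e_\mu=\dim\nabla(\lambda)e_\mu\leqslant\dim e_\lambda A_1e_\mu=\dim\Delta(\lambda)_1e_\mu ,
\]
and equality holds.
\end{proof}

\subsection{Strategy on $\tau$-tilting infinite algebras}
For bipartite graphs, the following is the usual argument with the radical square zero quotient \cite{Ad,W}. The quasi-hereditary structure also lets us treat odd cycles.

\begin{proposition}\label{infinite}
Assume {\rm(H1)} and {\rm(H2)}. If $\Gamma$ is not Dynkin, then the path algebra of an acyclic Euclidean quiver is a quotient of $A$. In particular, $A$ has infinitely many bricks of one dimension.
\end{proposition}
\begin{proof}
The graph $\Gamma$ has a Euclidean subgraph $E$, where a double edge counts as $\widetilde A_1$. If $E$ can be chosen bipartite, then $\F\vec E$ is a quotient of $A/\rad^2A$.

Otherwise $E$ is an odd cycle, and $\Gamma$ has no double edges and no $4$-cycles. Let $\lambda$ be a maximal vertex of $E$, and let $\mu,\nu<\lambda$ be its neighbours in $E$. Orient $E$ so that $\mu\to\lambda\to\nu$ is its only path of length two.

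This path is nonzero in $A$. Indeed, let $A'$ be the quotient of $A$ by all $e_\kappa$ with $\kappa\not\leqslant\lambda$. Then $A'e_\lambda A'$ is a heredity ideal, so the multiplication map $A'e_\lambda\otimes_\F e_\lambda A'\to A'$ is injective. It is also the only path of length two from $\mu$ to $\nu$ in the quiver of $A$. The relations of $A$ are homogeneous of degree at least two. So they all vanish once the vertices and arrows outside our oriented cycle are set to zero.
\end{proof}

\section{Algebras with a Casimir element}\label{sec3}
In this section, $A$ satisfies (H1) and (H2). For each $\mu$, we choose a basis $\{a_s\}$ of $U(\mu)_1$ with $a_s\in e_\mu A_1e_{\lambda(s)}$, where $\lambda(s)>\mu$.

\begin{definition}\label{casimir}
A central element $z\in A_2$ is a \emph{Casimir element} if, for every $\mu$, there is an expression
\[
ze_\mu=\sum_s a_sb_s,\qquad b_s\in e_{\lambda(s)}A_1e_\mu ,
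\]
such that $\{b_s\mid\lambda(s)=\lambda\}$ is a basis of $e_\lambda A_1e_\mu$ for every $\lambda$ covering $\mu$. It is \emph{nondegenerate} if the expressions can be chosen so that this holds for every $\lambda>\mu$.
\end{definition}

The definition does not depend on the bases $\{a_s\}$. If $\pi$ is an ideal of the poset $\Lambda$, then (H1)--(H3) and the existence of a Casimir element pass to the quotient $A/\langle e_\lambda\mid\lambda\notin\pi\rangle$.

\subsection{The preprojective relations}

\begin{theorem}\label{preprojective}
If $z$ is a nondegenerate Casimir element, there is a surjection of graded algebras $\Pi(\Gamma)\to A/\langle z\rangle$ which respects the vertices.
\end{theorem}
\begin{proof}
For $\mu<\lambda$, put $V_{\mu\lambda}=e_\mu A_1e_\lambda\otimes e_\lambda A_1e_\mu$, and let $m:V_{\mu\lambda}\to A_2$ be the multiplication. A tensor in $V_{\mu\lambda}$ is a square matrix. It is invertible exactly when it equals $\sum_r\alpha_r\otimes\beta_r$ for some bases $\{\alpha_r\}$ and $\{\beta_r\}$ of the two factors.

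We choose such bases $\{\alpha^{\mu\lambda}_r\}$ and $\{\beta^{\mu\lambda}_r\}$ by induction on $\mu$, starting from the minimal vertices. Suppose that they are chosen for all pairs $(\nu,\mu)$ with $\nu<\mu$. By \eqref{loops} and by hypothesis,
\[
\sum_{\nu<\mu}\sum_r\beta^{\nu\mu}_r\alpha^{\nu\mu}_r=\sum_{\lambda>\mu}m(\omega_\lambda),
\qquad
ze_\mu=\sum_{\lambda>\mu}m(\zeta_\lambda),
\]
where $\omega_\lambda,\zeta_\lambda\in V_{\mu\lambda}$ and each $\zeta_\lambda$ is invertible. Each $\det(\omega_\lambda+c\zeta_\lambda)$ is a nonzero polynomial in $c$. So we can choose $c\in\F$ for which all the tensors $\omega_\lambda+c\zeta_\lambda$ are invertible. Write them as $\sum_r\alpha^{\mu\lambda}_r\otimes\beta^{\mu\lambda}_r$. Then
\[
\sum_{\lambda>\mu}\sum_r\alpha^{\mu\lambda}_r\beta^{\mu\lambda}_r-\sum_{\nu<\mu}\sum_r\beta^{\nu\mu}_r\alpha^{\nu\mu}_r=c\,ze_\mu .
\]
Modulo $z$, this is the preprojective relation at $\mu$, with the edges oriented upwards. The chosen elements form a basis of $A_1$, so the resulting homomorphism is surjective by (H1).
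\end{proof}

\begin{theorem}\label{criterion}
Suppose that $A$ satisfies {\rm(H1)--(H3)} and has a Casimir element $z$. If $\Gamma$ is a forest, then $z$ is nondegenerate. The algebra $A$ is $\tau$-tilting finite if and only if $\Gamma$ is Dynkin.
\end{theorem}
\begin{proof}
Suppose that an edge joins $\mu<\lambda$, and that $\lambda$ does not cover $\mu$. By Lemma \ref{covers}, a saturated chain from $\mu$ to $\lambda$ is a path in $\Gamma$. Together with the given edge, it forms a cycle. So in a forest every edge joins a covering pair, and $z$ is nondegenerate.

If $\Gamma$ is Dynkin, then $A$ is $\tau$-tilting finite by Theorem \ref{preprojective} and Proposition \ref{sandwich}. The converse is Proposition \ref{infinite}.
\end{proof}

\subsection{Casimir elements from deformations}
The next result produces a Casimir element from eigenvalues alone. No presentation of $A$ is needed.

\begin{proposition}\label{deformation}
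Let $A$ satisfy {\rm(H1)--(H3)}. Let $R$ be a complete discrete valuation ring with uniformizer $t$ and residue field $\F$. Suppose we are given
\begin{itemize}
\item an $R$-algebra $\widetilde A$, free of finite rank, with $\widetilde A/t\widetilde A\simeq A$;
\item $R$-free $\widetilde A$-modules $\widetilde\Delta(\lambda)$ whose reductions are the $\Delta(\lambda)$;
\item a central element $\tilde z\in\widetilde A$ which acts on $\widetilde\Delta(\lambda)$ by a scalar $c_\lambda\in R$.
\end{itemize}
If $c_\lambda-c_\mu\in tR^\times$ whenever $\lambda$ covers $\mu$, then $A$ has a Casimir element.
\end{proposition}
\begin{proof}
Lift the $e_\lambda$ to orthogonal idempotents of $\widetilde A$. Let $v_\lambda$ be a basis of the rank one $R$-module $\widetilde\Delta(\lambda)e_\lambda$. By Nakayama's lemma, it generates $\widetilde\Delta(\lambda)$. We have $\widetilde\Delta(\lambda)e_\nu=0$ unless $\nu\leqslant\lambda$.

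Fix $\mu$. The kernel $\widetilde U$ of $e_\mu\widetilde A\to\widetilde\Delta(\mu)$ reduces to $U(\mu)$, because $\widetilde\Delta(\mu)$ is free. Choose lifts $\tilde a_s\in e_\mu\widetilde Ae_{\lambda(s)}$ of the $a_s$. They lie in $\widetilde U$, and they generate it by (H3) and Nakayama's lemma. Since $(\tilde z-c_\mu)e_\mu\in\widetilde Ue_\mu$, we can write
\begin{equation}\label{expansion}
(\tilde z-c_\mu)e_\mu=\sum_s\tilde a_s\tilde b_s,\qquad\tilde b_s\in e_{\lambda(s)}\widetilde Ae_\mu .
\end{equation}
Let $z$ be the degree two component of the reduction of $\tilde z$; it is central. Let $b_s$ be the degree one component of the reduction of $\tilde b_s$. Then $ze_\mu=\sum_sa_sb_s$.

Now let $\lambda$ cover $\mu$, and write $c_\lambda-c_\mu=ut$ with $u\in R^\times$. Take $v\in\widetilde\Delta(\lambda)e_\mu$. Then $v\tilde a_s=0$ unless $\mu<\lambda(s)\leqslant\lambda$, that is, unless $\lambda(s)=\lambda$. In that case, the reduction of $v\tilde a_s$ lies in $(\rad\Delta(\lambda))e_\lambda=0$. So $v\tilde a_s=t\varphi_s(v)v_\lambda$ for some $\varphi_s(v)\in R$. Applying \eqref{expansion} to $v$ and dividing by $t$ gives
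\[
uv=\sum_{\lambda(s)=\lambda}\varphi_s(v)\,v_\lambda\tilde b_s .
\]
Hence the reductions of these elements $v_\lambda\tilde b_s$ span $\Delta(\lambda)e_\mu$. By Lemma \ref{covers}, the $b_s$ with $\lambda(s)=\lambda$ span $e_\lambda A_1e_\mu$. Their number is $\dim e_\mu A_1e_\lambda=\dim e_\lambda A_1e_\mu$, so they form a basis.
\end{proof}

\section{Category $\cO$ and $q$-Schur algebras}\label{sec4}
Except in Subsection \ref{remaining}, the field is now $\C$.

\subsection{Semisimple Lie algebras}
The graph of a block of $\cO$ usually has many edges that do not join covering pairs. Proposition \ref{deformation} says nothing about these edges, so we use geometry.

Let $X=G/P$ be a partial flag variety, with Bruhat cells $X_\lambda$ and intersection complexes $\IC_\lambda$. Put
\[
E(X)=\bigoplus_{n,\lambda,\mu}\Hom_{D^b(X)}(\IC_\lambda,\IC_\mu[n]).
\]
By Soergel \cite[Theorem 11]{So}, every block of $\cO$ is equivalent to an integral block for some semisimple Lie algebra. By \cite[Theorems 1.1.3 and 3.5.1, Corollary 3.3.2]{BGS}, every integral block is equivalent to $\md E(X)$ for some $X$, and $E(X)$ is Koszul. So (H1) and (H2) hold. Under this equivalence, the order on highest weights is opposite to the closure order: $\lambda>\mu$ means that $X_\lambda$ lies in the boundary of $X_\mu$. The graph is bipartite, because $\Ext^1(\IC_\mu,\IC_\lambda)=0$ unless $\dim X_\mu-\dim X_\lambda$ is odd.

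Fix $\mu$, and put $d=\dim X_\mu$. Let $j:X_\mu\to Y=\overline{X_\mu}$ be the inclusion, and let $i:D\to Y$ be the inclusion of the complement. Let $\mathcal L$ be a very ample line bundle on $X$. An extremal Pl\"ucker coordinate is a section of $\mathcal L|_Y$ which vanishes exactly on $D$. With $\mathcal F=\C_{X_\mu}[d]$, we have exact sequences of perverse sheaves
\begin{equation}\label{KC}
0\to K\to j_!\mathcal F\to\IC_\mu\to0,\qquad
0\to\IC_\mu\to j_*\mathcal F\to C\to0 ,
\end{equation}
where $K=i_*i^*\IC_\mu[-1]$ and $C=i_*i^!\IC_\mu[1]$. We give $\mathcal F$ Hodge weight $d$ and use the following two results.
\begin{description}
\item[(W1)] The weight filtration of $j_!\mathcal F$ is its radical filtration, and that of $j_*\mathcal F$ is its socle filtration \cite[Sections 2.4, 4.4 and 4.5]{BGS}. Thus $\rad K=W_{d-2}K$ and $\soc C=W_{d+1}C$.
\item[(W2)] Let $f$ be a local equation of $D$, let $\Psi$ be the perverse sheaf of unipotent nearby cycles of $\mathcal F$ along $f$, and let $N$ be the logarithm of the monodromy. Then $K=\ker N$, and $C$ is the Tate twist $(\mathsf{coker}\,N)(-1)$. The weight filtration of $\Psi$ is the monodromy filtration of $N$ centred at $d-1$. This is Gabber's theorem \cite[Theorem 5.1.2]{BB}; see \cite{Sa} for mixed Hodge modules.
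\end{description}

\begin{proposition}\label{lefschetz}
The class $z=c_1(\mathcal L)$ is a nondegenerate Casimir element of $E(X)$.
\end{proposition}
\begin{proof}
Cup product with $z$ commutes with all morphisms, so $z$ is central of degree two. The section above lifts $z|_Y$ to a class $\delta\in H^2_D(Y)$. Multiplication by $\delta$ is a morphism $i^*\IC_\mu\to i^!\IC_\mu[2]$, that is, a morphism of perverse sheaves $\varphi:K\to C$. The element $ze_\mu$ is the composite
\begin{equation}\label{factor}
\IC_\mu\longrightarrow K[1]\xrightarrow{\ \varphi[1]\ }C[1]\longrightarrow\IC_\mu[2],
\end{equation}
whose outer maps are the classes of the extensions \eqref{KC}.

We claim that $\ker\varphi=\rad K$ and $\mathsf{im}\,\varphi=\soc C$. These equalities of subobjects can be checked locally, so choose a local equation $f$. There is a triangle
\[
i^*j_*\mathcal F\longrightarrow\Psi[1]\xrightarrow{\ N\ }\Psi[1]\longrightarrow i^*j_*\mathcal F[1];
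\]
see \cite[Section 1]{Re}. The composite of its first and last maps is, up to a nonzero scalar, cup product with the class of $df/f$. The boundary of that class is $\delta$. Hence, up to a nonzero scalar, $\varphi$ is the natural map $\ker N\to\Psi\to\mathsf{coker}\,N$.

By (W2) and the definition of the monodromy filtration,
\[
\ker\varphi=\ker N\cap\mathsf{im}\,N=W_{d-2}K,\qquad
\mathsf{im}\,\varphi=(\ker N+\mathsf{im}\,N)/\mathsf{im}\,N=W_{d+1}C .
\]
The claim follows from (W1).

So $\varphi$ induces an isomorphism $K/\rad K\simeq\soc C$. Decompose this semisimple object as $\bigoplus_s\IC_{\lambda(s)}$. All the cells $X_{\lambda(s)}$ lie in $D$, so $\lambda(s)>\mu$. The factorization \eqref{factor} now writes $ze_\mu$ as the sum of the composites
\[
\IC_\mu\xrightarrow{\ a_s\ }\IC_{\lambda(s)}[1]\xrightarrow{\ b_s\ }\IC_\mu[2].
\]
If $X_\lambda\subseteq D$, then $\Ext^*(j_!\mathcal F,\IC_\lambda)=0$ and $\Ext^*(\IC_\lambda,j_*\mathcal F)=0$. Therefore \eqref{KC} gives isomorphisms
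\begin{align*}
\Hom(K/\rad K,\IC_\lambda)&\simeq\Ext^1(\IC_\mu,\IC_\lambda),\\
\Hom(\IC_\lambda,\soc C)&\simeq\Ext^1(\IC_\lambda,\IC_\mu).
\end{align*}
Thus the $a_s$ and the $b_s$ with $\lambda(s)=\lambda$ are bases of these two spaces, for every $\lambda>\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-O}]
For a whole block, Proposition \ref{lefschetz} and Theorem \ref{preprojective} give the surjection from $\Pi(\Gamma)$. A Serre subcategory corresponds to the quotient by a set of vertex idempotents. Its graph is the induced subgraph on the remaining vertices, and the surjection passes to this quotient. Now apply Proposition \ref{sandwich}.
\end{proof}

For the two classical families of blocks, the criterion becomes an explicit list.

\begin{corollary}\label{list}
Let $\fg$ be simple with root system $\Phi$, and let $\Phi_J\subsetneq\Phi$ be a standard parabolic subsystem. Consider the integral block of $\cO$ with singularity $\Phi_J$, and the principal block of the parabolic category $\cO$ with Levi type $\Phi_J$. Each of them is $\tau$-tilting finite if and only if $(\Phi,\Phi_J)$ is one of
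\[
(A_n,A_{n-1}),\qquad(B_n,B_{n-1}),\qquad(C_n,C_{n-1}),\qquad(G_2,A_1).
\]
\end{corollary}
\begin{proof}
The two blocks are Koszul dual \cite{BGS}, so they have the same graph. This graph contains the Hasse diagram of the Bruhat order on $W/W_J$. That poset has a least and a greatest element, so its Hasse diagram contains a cycle unless it is a chain. It is well known that it is a chain exactly in the listed cases.

In those cases, every Schubert variety in $G/P$ has Poincar\'e polynomial $1+q+\dots+q^k$. By the Carrell--Peterson criterion \cite{Ca}, applied to its preimage in $G/B$, it is rationally smooth. So edges occur only in codimension one, and the graph is of type $A$.
\end{proof}

\begin{example}
(1) Let $\fg$ be simple of rank $n$. Consider the Serre subcategory of the principal block generated by $L(0)$ and the $L(s\cdot0)$, where $s$ runs over the simple reflections. Its graph is a star with $n$ leaves. It is $\tau$-tilting finite for $n\leqslant3$, tame for bricks for $n=4$, and strictly wild for $n\geqslant5$.

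(2) Verma modules are bricks. So for each $x\in W$, the vector $(P_{x,y}(1))_{y\in W}$ of values of Kazhdan--Lusztig polynomials is a root of the graph with edge multiplicities $\mu(y,y')$.
\end{example}

\subsection{Affine Lie algebras and $q$-Schur algebras}
Let $\fg$ be an untwisted affine Lie algebra, with derivation. Let $\fp=\fl\oplus\mathfrak u$ be a standard parabolic subalgebra with $\fl$ finite-dimensional. Let $\Lambda$ be the set of $\fl$-dominant weights in the dot orbit of an integral weight $\lambda_0$ such that $\lambda_0+\rho$ has negative level. We write $V(\lambda)$ for the simple $\fl$-module, and $M(\lambda)$ for the parabolic Verma module, of highest weight $\lambda$.

For a finite ideal $\pi\subseteq\Lambda$, the Serre subcategory of parabolic category $\cO$ generated by the $L(\lambda)$ with $\lambda\in\pi$ is equivalent to $\md A_\pi$ for a quasi-hereditary algebra $A_\pi$ with duality. These are the truncations meant in Theorem \ref{main-affine}. Shan, Varagnolo and Vasserot \cite{SVV} proved that the truncations to Bruhat ideals $\{x\leqslant w\}$ are standard Koszul. Every $A_\pi$ is a quotient of one of these, so it satisfies (H1)--(H3).

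\begin{proposition}\label{affine}
The algebra $A_\pi$ has a Casimir element.
\end{proposition}
\begin{proof}
Let $\Theta$ be the set of weights that are below some element of $\pi$ in the dominance order. At negative level, $\Lambda\cap\Theta$ is a finite ideal containing $\pi$. By the remark after Definition \ref{casimir}, we may assume that $\pi=\Lambda\cap\Theta$. We verify the hypotheses of Proposition \ref{deformation}, using the usual deformation of category $\cO$.

For $\nu\in\pi$, let $N(\nu)$ be the largest quotient of $U(\fp)\otimes_{U(\fl)}V(\nu)$ with all weights in $\Theta$. It is finite-dimensional. Put $Q(\nu)=U(\fg)\otimes_{U(\fp)}N(\nu)$. On the modules in parabolic category $\cO$ with weights in $\Theta$, it represents the exact functor $\Hom_\fl(V(\nu),-)$. So $Q=\bigoplus_{\nu\in\pi}Q(\nu)$ has a direct summand $P$ which is a minimal projective generator of the truncation, and $A_\pi=\End(P)$.

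Choose a weight $\gamma$ with $(\gamma,\alpha)=0$ for the simple roots $\alpha$ of $\fl$, and $(\gamma,\alpha)=1$ for the other simple roots. Put $R=\C[[t]]$, and let $R_\gamma$ be $R$ with $\fp$ acting through the character $t\gamma$. Define $Q_R$ and $M_R(\nu)$ by inducing $\bigoplus_\nu N(\nu)\otimes R_\gamma$ and $V(\nu)\otimes R_\gamma$ from $\fp$ to $\fg$.

Let $M_R$ be one of these modules, with reduction $M$. As an $\fl$-module, $M_R\simeq M\otimes R_\gamma$. Hence
\[
\Hom(Q_R,M_R)\simeq\bigoplus_{\nu\in\pi}\Hom_\fl(V(\nu),M)\otimes R .
\]
This is free of finite rank over $R$, and it reduces to $\Hom(Q,M)$. In particular, the idempotent of $\End(Q)$ defining $P$ lifts, and gives a summand $P_R$ of $Q_R$. Put
\[
\widetilde A=\End(P_R),\qquad\widetilde\Delta(\nu)=\Hom(P_R,M_R(\nu)).
\]
They are free over $R$, and they reduce to $A_\pi$ and $\Delta(\nu)$.

The generalized Casimir operator \cite[Chapter 2]{Kac} defines a central element of $\widetilde A$. It acts on $\widetilde\Delta(\nu)$ by $c_\nu=(\nu+t\gamma+2\rho,\nu+t\gamma)$. Since $(\nu+2\rho,\nu)$ is constant on $\Lambda$,
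\[
c_\lambda-c_\mu=2t(\gamma,\lambda-\mu).
\]
If $\lambda$ covers $\mu$, then $L(\mu)$ is a composition factor of $\rad M(\lambda)$. The weight spaces of $M(\lambda)$ with $(\gamma,\lambda-\kappa)=0$, where $\kappa$ is the weight, make up $V(\lambda)$, which maps injectively to $L(\lambda)$. So $(\gamma,\lambda-\mu)>0$, and Proposition \ref{deformation} applies.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{main-affine} and Corollary \ref{cor-count}]
The finiteness criterion follows from Proposition \ref{affine} and Theorem \ref{criterion}. If $\Gamma$ is a forest, the Casimir element is nondegenerate, so Theorem \ref{preprojective} and Proposition \ref{sandwich} apply. This proves Theorem \ref{main-affine}.

In both settings, Corollary \ref{cor-count}(1) is part of Proposition \ref{sandwich}. Part (2) follows from the quotient $\C\vec\Gamma$ in the setting of Theorem \ref{main-O}, and from Proposition \ref{infinite} in the setting of Theorem \ref{main-affine}.
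\end{proof}

\begin{corollary}\label{cor-schur}
The conclusions of Theorem \ref{main-affine} and Corollary \ref{cor-count} hold for every block of
\begin{description}
\item[(1)] a $q$-Schur algebra $S_q(n,r)$ over $\C$ at a root of unity;
\item[(2)] a simply-laced generalized $q$-Schur algebra over $\C$, at any root of unity covered by the Kazhdan--Lusztig equivalence \cite{KL};
\item[(3)] category $\cO$ of the rational Cherednik algebra of $G(\ell,1,n)$, for the rational parameters of the Varagnolo--Vasserot conjecture proved in \cite{RSVV}.
\end{description}
\end{corollary}
\begin{proof}
Each of these blocks is equivalent to a block of some $\md A_\pi$. For (1) and (2) this follows from \cite{KL}, as explained for (1) in \cite{SVV}. For (3) it is the main theorem of \cite{RSVV}.
\end{proof}

\subsection{The remaining cases}\label{remaining}
Wang conjectured the following in \cite[Section 4.4]{W}. If $A$ and $B$ have the same quiver, $B$ is $\tau$-tilting finite, and the Cartan matrix of $A$ is entrywise at most that of $B$, then $a_s(A)\leqslant a_s(B)$ for all $s$. The next example disproves this. It also shows that the Casimir element cannot be omitted from Theorem \ref{criterion}.

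\begin{proposition}\label{counter}
Over any $\F$, there are algebras $A$ and $B$ satisfying {\rm(H1)--(H3)}, with the same quiver and the same Cartan matrix, such that $B$ is $\tau$-tilting finite and $A$ is not.
\end{proposition}
\begin{proof}
Take the quiver $1\rightleftarrows2\rightleftarrows3\rightleftarrows4$, with arrows $\alpha_i:i\to i+1$ and $\beta_i:i+1\to i$. Put
\begin{align*}
A&=\F Q/\langle\beta_1\alpha_1,\ \beta_2\alpha_2,\ \beta_3\alpha_3\rangle,\\
B&=\F Q/\langle\beta_1\alpha_1-\alpha_2\beta_2,\ \beta_2\alpha_2-\alpha_3\beta_3,\ \beta_3\alpha_3\rangle .
\end{align*}
The algebra $A$ is a dual extension in the sense of \cite{Xi}, and $B$ is the Auslander algebra of $\F[x]/(x^4)$. In both algebras, a basis is given by the paths $p^\lambda_{ij}$ that ascend from $i$ to $\lambda$ and then descend to $j$, where $\lambda\geqslant\max(i,j)$. So both Cartan matrices are $(5-\max(i,j))$.

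Both algebras have the duality exchanging $\alpha_i$ and $\beta_i$. For $i<4$, the module $U(i)$ is generated by $\alpha_i$ and is isomorphic to the projective module at $i+1$. Thus (H1)--(H3) hold. In $B$, the element $\sum_i\alpha_i\beta_i$ is a Casimir element, so $B$ is $\tau$-tilting finite, as was known from \cite{IZ}.

Put $e=e_1+e_2$. For a line $\ell$ in the span of $p^3_{12}$ and $p^4_{12}$, the subspace
\[
N_\ell=\ell\oplus\F p^2_{11}\oplus\F p^3_{11}\oplus\F p^4_{11}
\]
is an $eAe$-submodule of $e_1Ae$, because in $A$ a descent followed by an ascent is zero. The quotient $e_1Ae/N_\ell$ is generated by its one-dimensional space at the vertex $1$. So it is a brick, and it determines $N_\ell$ as the annihilator of that space. Hence $eAe$ has infinitely many bricks, and $A$ is $\tau$-tilting infinite by Proposition \ref{reduction}.
\end{proof}

In positive characteristic, the graph alone does not decide the question. For $p=2$, the principal block of the Schur algebra $S(5,5)$ has graph $A_5$ \cite{W}, but it is $\tau$-tilting infinite \cite{AW}. Theorem \ref{criterion} and Proposition \ref{deformation} remain available in any characteristic when their hypotheses hold.

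Finally, for affine Lie algebras we have proved nondegeneracy only along covering pairs. This is enough to decide $\tau$-tilting finiteness in every case. We have not proved the surjection from $\Pi(\Gamma)$ for affine blocks whose graph has other edges. We expect that it follows from an analogue of Proposition \ref{lefschetz} on Kashiwara's flag manifold.

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}
\bibitem{Ad} T. Adachi, Characterizing $\tau$-tilting finite algebras with radical square zero, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten, $\tau$-tilting theory, Compos. Math. 150 (2014).
\bibitem{ADL} I. \'Agoston, V. Dlab and E. Luk\'acs, Quasi-hereditary extension algebras, Algebr. Represent. Theory 6 (2003).
\bibitem{AW} T. Aoki and Q. Wang, A complete classification of $\tau$-tilting finite Schur algebras, arXiv:2110.02000.
\bibitem{ALS} S. Ariki, S. Lyle and L. Speyer, Schurian-finiteness of blocks of type $A$ Hecke algebras, arXiv:2112.11148.
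\bibitem{ALSW} S. Ariki, S. Lyle, L. Speyer and Q. Wang, Schurian-finiteness of blocks of type $B$ Hecke algebras, arXiv:2512.18877.
\bibitem{BK} P. Baumann and J. Kamnitzer, Preprojective algebras and MV polytopes, Represent. Theory 16 (2012).
\bibitem{BB} A. Beilinson and J. Bernstein, A proof of Jantzen conjectures, Adv. Soviet Math. 16, Part 1 (1993).
\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, Koszul duality patterns in representation theory, J. Amer. Math. Soc. 9 (1996).
\bibitem{BN} B. Boe and D. Nakano, Representation type of the blocks of category $\cO_S$, Adv. Math. 196 (2005).
\bibitem{BLPPW} T. Braden, A. Licata, C. Phan, N. Proudfoot and B. Webster, Localization algebras and deformations of Koszul algebras, Selecta Math. 17 (2011).
\bibitem{BKM} Th. Br\"ustle, S. K\"onig and V. Mazorchuk, The coinvariant algebra and representation types of blocks of category $\cO$, Bull. London Math. Soc. 33 (2001).
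\bibitem{Ca} J. Carrell, The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties, Proc. Sympos. Pure Math. 56, Part 1 (1994).
\bibitem{DIJ} L. Demonet, O. Iyama and G. Jasso, $\tau$-tilting finite algebras, bricks, and $g$-vectors, Int. Math. Res. Not. (2019).
\bibitem{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten and H. Thomas, Lattice theory of torsion classes: beyond $\tau$-tilting theory, Trans. Amer. Math. Soc. Ser. B 10 (2023).
\bibitem{EJR} F. Eisele, G. Janssens and T. Raedschelders, A reduction theorem for $\tau$-rigid modules, Math. Z. 290 (2018).
\bibitem{EW} B. Elias and G. Williamson, The Hodge theory of Soergel bimodules, Ann. of Math. 180 (2014).
\bibitem{FNP} V. Futorny, D. Nakano and R. Pollack, Representation type of the blocks of category $\cO$, Q. J. Math. 52 (2001).
\bibitem{IRRT} O. Iyama, N. Reading, I. Reiten and H. Thomas, Lattice structure of Weyl groups via representation theory of preprojective algebras, Compos. Math. 154 (2018).
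\bibitem{IZ} O. Iyama and X. Zhang, Classifying $\tau$-tilting modules over the Auslander algebra of $K[x]/(x^n)$, J. Math. Soc. Japan 72 (2020).
\bibitem{Kac} V. Kac, Infinite dimensional Lie algebras, third edition, Cambridge University Press, 1990.
\bibitem{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras I--IV, J. Amer. Math. Soc. 6 (1993) and 7 (1994).
\bibitem{Lu} G. Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, J. Amer. Math. Soc. 4 (1991).
\bibitem{Mi} Y. Mizuno, Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type, Math. Z. 277 (2014).
\bibitem{MP} K. Mousavand and C. Paquette, A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras, arXiv:2609.31417.
\bibitem{Re} R. Reich, Notes on Beilinson's ``How to glue perverse sheaves'', arXiv:1002.1686.
\bibitem{RSVV} R. Rouquier, P. Shan, M. Varagnolo and E. Vasserot, Categorifications and cyclotomic rational double affine Hecke algebras, Invent. Math. 204 (2016).
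\bibitem{Sa} M. Saito, Mixed Hodge modules, Publ. Res. Inst. Math. Sci. 26 (1990).
\bibitem{SVV} P. Shan, M. Varagnolo and E. Vasserot, Koszul duality of affine Kac--Moody algebras and cyclotomic rational double affine Hecke algebras, Adv. Math. 262 (2014).
\bibitem{So} W. Soergel, Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990).
\bibitem{St} C. Stroppel, Category $\cO$: quivers and endomorphism rings of projectives, Represent. Theory 7 (2003).
\bibitem{Vy} M. Vybornov, Perverse sheaves, Koszul IC-modules, and the quiver for the category $\cO$, Invent. Math. 167 (2007).
\bibitem{W} Q. Wang, On $\tau$-tilting finiteness of the Schur algebra, arXiv:2010.05206.
\bibitem{Xi} C. Xi, Quasi-hereditary algebras with a duality, J. Reine Angew. Math. 449 (1994).
\end{thebibliography}

\end{document}
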